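# Potential and energy levels: the complete list of wells with an exact quantization integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maiz and Nasr proposed an integral relation between a one-dimensional potential and its energy levels, and claimed that it is exact for every potential. We determine all smooth single wells for which it, or either of its two standard extensions, holds.

- Their relation holds only for the harmonic oscillator and the Morse potential.
- The Ma–Xu relation, which allows a level-independent correction, holds only for Barclay's two shape-invariant classes.
- The supersymmetric (SWKB) relation holds for these two classes and exactly one more, in which the derivative of the superpotential is a cubic polynomial in the superpotential.

In each case, agreement with the levels up to $o(\hbar^6)$ already forces the list. The kinks of the third class are not shape invariant, yet the SWKB relation gives all their levels exactly. This answers a question of Khare and Varshni in the negative.

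## 1. Introduction

Few Schrödinger equations can be solved in closed form, so a relation that gives the levels through a single integral of the potential is valuable. Maiz and Nasr [1] derived one by partitioning the potential into steps and passing to the limit. They checked it on the square well, the harmonic oscillator and the Morse potential, and asserted it in general. Their limit discards the reflections at the steps, whose sum does not tend to zero [2]. For a well with two turning points, what remains is the Bohr–Sommerfeld rule with an exponentially small wall term. The problem is therefore to find the potentials for which such a relation is true.

The best results so far give sufficient conditions. Ma and Xu [3] observed that for many solvable potentials the correction to the Bohr–Sommerfeld rule is the same for all levels. Barclay [4] had established this for two classes of potentials, which comprise the conventional shape-invariant ones; see Grandati and Bérard [5]. The SWKB rule [6] is exact for the same two classes [7, 8, 9]. Khare and Varshni [10] asked whether shape invariance is also necessary for SWKB exactness. Barclay and Maxwell [8] claimed that there are no further cases, and recent work treats the equivalence as established [11]. In the inverse direction, Colin de Verdière [12] showed that the classical action and its first correction determine a generic well. Here the action is not prescribed, so that theorem does not apply, but we borrow its use of Abel inversion.

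In this paper we give necessary and sufficient conditions for all three relations, without assuming analyticity, symmetry or solvability. The expected list is correct for the first two relations and incomplete for the third.

Sect. 2 states the results and sets up the quantization series. In Sect. 3.a we reduce its first three corrections to two differential equations, which we analyse in Sect. 3.b and solve in Sect. 3.c. Sect. 3.d treats the harmonic, Morse and other listed potentials, and Sect. 3.e the cubic kinks.

## 2. Formulation

We take $2m=1$ and, as in [1], a finite interval with infinite walls. Let $w$ be a smooth function on this interval, independent of $\hbar$, with $w'>0$ and one interior zero. Consider

$$H_\kappa=-\hbar^2\frac{d^2}{dx^2}+w^2-\kappa\hbar w',\qquad \kappa\in\{0,1\}.\tag{1}$$

For $\kappa=0$ this covers, up to an additive constant, every smooth potential $V=w^2$ whose only critical point is a nondegenerate minimum. For $\kappa=1$, $w$ is the superpotential.

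Let $E_*$ be the smaller of the values of $w^2$ at the walls. Levels in a compact subset of $(0,E_*)$ feel the walls only through $O(\hbar^\infty)$ terms, so Theorem 1 below also applies to the same well on the line. The relation to be studied is

$$S_0(E_n)=\pi\hbar\,(n+\mu),\qquad S_0(E)=\int_{w^2<E}\sqrt{E-w^2}\,dx,\tag{2}$$

where $\mu$ may depend on $\hbar$ but not on $n$. The relation of [1] is $\kappa=0$, $\mu=\frac12$. That of Ma and Xu is $\kappa=0$ with $\mu$ free. The SWKB rule is $\kappa=1$, $\mu=0$. Errors in (2) are understood uniformly for $E_n$ in compact subsets of $(0,E_*)$.

Use $y=w(x)$ as the variable and write $w'=p(y)$. With real constants and $\alpha>0$, define three classes:

$$\begin{aligned}
&\text{(I)}&&p=\alpha+cy+\beta y^2,\\
&\text{(II)}&&p=\alpha+\beta y^2+cy\sqrt{\alpha+\beta y^2},\\
&\text{(III)}&&p=\alpha+cy+\beta y^2+dy^3,\quad d\neq0.
\end{aligned}$$

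Classes I and II are those of [4, 8].

**Theorem 1.** *The following are equivalent.*

*(a) For some $\mu(\hbar)$, relation (2) holds with error $o(\hbar^6)$ along some sequence $\hbar\to0$.*

*(b) For some $\mu(\hbar)$, relation (2) holds with error $O(\hbar^N)$ for every $N$.*

*(c) On $|y|<\sqrt{E_*}$, $p$ belongs to class I or II if $\kappa=0$, and to class I, II or III if $\kappa=1$.*

*When these hold and $\kappa=1$, one can take $\mu=0$. When $\kappa=0$, one can take $\mu=\frac12$ if and only if the well is harmonic or Morse.*

**Theorem 2.** *Let $p=C(y-y_1)(y-y_2)(y-y_3)$ with $C>0$ and $y_1<0<y_2<y_3$. Let $w:\mathbb R\to(y_1,y_2)$ solve $w'=p(w)$. For every $\hbar>0$, the eigenvalues of $H_1$ on the line below the continuum threshold $\min(y_1^2,y_2^2)$ are exactly the solutions of $S_0(E_n)=\pi\hbar n$, $n=0,1,\dots$. This family is not shape invariant.*

We first need the corrections to (2). Put $\lambda=\sqrt E$, $k=\sqrt{E-y^2}$ and $d\zeta=k\,dx$. The equation $H_\kappa\psi=E\psi$ is a system

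$$\hbar f_1'=g_1f_2,\qquad \hbar f_2'=-g_2f_1,\qquad g_1g_2=k^2.$$

For $\kappa=0$, take $f_1=\psi$ and $g_1=1$. For $\kappa=1$, take $\phi=(\hbar\psi'+w\psi)/\lambda$, $f_{1,2}=\phi\pm\psi$ and $g_{1,2}=\lambda\pm w$. Then $F=(g_2/g_1)^{1/4}f_1$ satisfies

$$F_{\zeta\zeta}+(\hbar^{-2}+\epsilon)F=0,\qquad \epsilon=q_\zeta-q^2,\qquad
q=\tfrac14\partial_\zeta\ln\frac{g_1}{g_2}=\frac{p}{2k^3}\times\begin{cases}y,&\kappa=0,\\ \lambda,&\kappa=1.\end{cases}\tag{3}$$

For $\kappa=0$, $q\,d\zeta=-dk/2k$ is the step reflection that is dropped in [1].

The formal solution of (3) is $F=P^{-1/2}\exp(\mathrm i\hbar^{-1}\int P\,d\zeta)$, with $P=1+\sum_{r\ge1}\hbar^{2r}P_{2r}$. Each $P_{2r}$ is a polynomial in $q$ and its $\zeta$-derivatives, without constant term. Modulo total derivatives,

$$P_2=\epsilon/2,\qquad P_4=-\epsilon^2/8,\qquad P_6=(2\epsilon^3-\epsilon_\zeta^2)/32.$$

We use the all-orders Bohr–Sommerfeld theorem [13, 14, 15]; for $\kappa=1$ see also [16]. It states that for every $N$, uniformly on compact subsets of $(0,E_*)$,

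$$S_0(E_n)+\sum_{r=1}^N\hbar^{2r}S_{2r}(E_n)=\pi\hbar\Big(n+\frac{1-\kappa}2\Big)+O(\hbar^{2N+2}).\tag{4}$$

For analytic $w$, $S_{2r}=\frac12\oint P_{2r}\,d\zeta$ is Dunham's integral around the two turning points. Using $F$ instead of $\psi$ affects only the constant on the right of (4), because the higher terms of $\ln(\psi/F)$ are single valued on the contour. Thus

$$S_2=-\tfrac12\!\int\! q^2d\zeta,\qquad S_4=-\tfrac18\!\int\!(q_\zeta^2+q^4)\,d\zeta,\qquad S_6=-\tfrac1{32}\!\int\!(q_{\zeta\zeta}^2+10q^2q_\zeta^2+2q^6)\,d\zeta.\tag{5}$$

These are Hadamard finite parts between the turning points; that is, higher powers of $1/k$ are obtained by differentiating in $E$. The formulas extend to smooth $w$ by polynomial approximation, since both sides depend continuously on finitely many derivatives of $w$ [15].

## 3. Energy quantization condition

Clearly (b) implies (a). Assume (a) through the end of Sect. 3.c. By (4), $\hbar^2S_2+\hbar^4S_4+\hbar^6S_6$ takes the same value, up to $o(\hbar^6)$, at all levels in a compact set. The levels become dense as $\hbar\to0$. Hence $S_2$ is constant, then $S_4$, and then $S_6$.

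### 3.a. Simplification

Write $\theta=y\,d/dy$ and $\langle\varphi\rangle_m=\int_{-\lambda}^{\lambda}\varphi\,k^{-m}dy$. Finite parts are also taken at $y=0$ when needed.

For $\kappa=0$, let $u=y^2$ and $W=2yp$. Let a dot denote $d/du$, and put $b=\frac12(W^2)^{\cdot\cdot}$. Then $q=W/4k^3$ and $\partial_\zeta=Wk^{-1}\partial_u$, so

$$q_\zeta=\tfrac W4\big(\dot Wk^{-4}+\tfrac32Wk^{-6}\big),\qquad q_{\zeta\zeta}=\tfrac W4\big(bk^{-5}+5W\dot Wk^{-7}+\tfrac92W^2k^{-9}\big).$$

Substitute in (5), and integrate by parts the terms linear in $b$ and then those linear in $\dot W$. This gives

$$S_4=-\tfrac1{128}\int\big(W\dot W^2k^{-7}-\tfrac{35}{16}W^3k^{-11}\big)du,$$

$$S_6=-\tfrac1{512}\int\big(Wb^2k^{-9}-5W^2\dot W^3k^{-11}-\tfrac{231}8W^3\dot W^2k^{-13}+\tfrac{5005}{128}W^5k^{-17}\big)du.$$

For $\kappa=1$, let a dot denote $d/dy$, and put $b=\frac12(p^2)^{\cdot\cdot}$. Then

$$q_\zeta=\tfrac{\lambda p}2\big(\dot pk^{-4}+3ypk^{-6}\big),\qquad q_{\zeta\zeta}=\tfrac{\lambda p}2\big(bk^{-5}+(10yp\dot p+3p^2)k^{-7}+18y^2p^2k^{-9}\big).$$

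The same steps, with $E=k^2+y^2$ inside the integrals, give

$$S_4=-\tfrac E{32}\int\big(p\dot p^2k^{-7}-\tfrac74p^3(k^{-9}+5y^2k^{-11})\big)dy,$$

$$\begin{aligned}S_6=-\tfrac E{128}\int\Big(&pb^2k^{-9}-10yp^2\dot p^3k^{-11}-\tfrac12p^3\dot p^2(51k^{-11}+231y^2k^{-13})\\&+p^5\big(\tfrac{869}{40}k^{-13}+\tfrac{7007}{20}y^2k^{-15}+\tfrac{5005}8y^4k^{-17}\big)\Big)dy.\end{aligned}$$

Now lower the powers of $1/k$ by the identity $\langle\varphi\rangle_{m+2}=-\frac1m\langle y^{-2}(\theta-1)\varphi\rangle_m$. In the variable $u$ it reads $\int\varphi k^{-m-2}du=-\frac2m\int\dot\varphi k^{-m}du$. Up to nonzero numerical factors,

$$S_{2r}\propto E^\kappa\big\langle y^{4-2r-2\kappa}\mathcal F_{2r}[p]\big\rangle_{2r+3},\qquad r=1,2,3.\tag{6}$$

Here $\mathcal F_2=p$ and

$$\mathcal F_4=36p(\theta p)^2-\ell(\theta)p^3,\qquad \ell(\theta)=\begin{cases}5\theta^2-4\theta-21,&\kappa=0,\\5\theta^2-9\theta+4,&\kappa=1.\end{cases}$$

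For $\kappa=0$, with $f=yp$ and $\vartheta=\theta/2$,

$$\begin{aligned}y^5\mathcal F_6={}&f\big[\tfrac12\vartheta(\vartheta-1)f^2\big]^2+\tfrac{10}9(\vartheta-3)\big[f^2(\vartheta f)^3\big]-\tfrac76(\vartheta-2)(\vartheta-3)\big[f^3(\vartheta f)^2\big]\\&+\tfrac7{216}\vartheta(\vartheta-1)(\vartheta-2)(\vartheta-3)f^5.\end{aligned}\tag{7}$$

For $\kappa=1$,

$$\begin{aligned}\mathcal F_6={}&p\big[\tfrac12\theta(\theta-1)p^2\big]^2+\tfrac{10}9(\theta-3)\big[p^2(\theta p)^3\big]-\tfrac16(7\theta-24)(\theta-3)\big[p^3(\theta p)^2\big]\\&+\tfrac1{1080}(\theta-1)(\theta-3)(35\theta^2-154\theta+48)p^5.\end{aligned}\tag{8}$$

**Lemma 1.** *If $S_{2r}$ is constant, the even part of $\mathcal F_{2r}[p]$ is a polynomial of degree at most $4r-2$.*

*Proof.* Let $\varphi$ be the even part of the function inside the bracket in (6). The Beta integral gives

$$\langle y^{2l}\rangle_{2r+3}=\frac{\Gamma(l+\frac12)\Gamma(-r-\frac12)}{\Gamma(l-r)}E^{l-r-1}.\tag{9}$$

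This is zero for integers $l\le r$, and a nonzero constant for $l=r+1$.

Subtract from $\varphi$ its Laurent terms of degree at most $2r+2$, and call the remainder $\varphi_1$. The function $\langle\varphi_1\rangle_1$ is smooth on $[0,E_*)$ and is $O(E^{r+2})$. Its derivative of order $r+1$ is a multiple of $\langle\varphi_1\rangle_{2r+3}$. In particular $\langle\varphi\rangle_{2r+3}$ is bounded near $E=0$.

If $S_{2r}$ is constant, it follows that $\langle\varphi\rangle_{2r+3}$ is constant, and zero when $\kappa=1$. So $\langle\varphi_1\rangle_1=0$, and $\varphi_1=0$ because the Abel transform is injective. When $\kappa=1$, the term of degree $2r+2$ vanishes too. Hence $\varphi$ has degree at most $2r+2-2\kappa$, which is the claim. ∎

The case $r=1$ gives

$$p=a+\gamma,\qquad a=\alpha+\beta y^2>0,\qquad \gamma\ \text{odd}.$$

The even part of $\mathcal F_{2r}[a+\gamma]$ consists of the terms of even degree in $\gamma$, and $\mathcal F_{2r}[a]$ has degree at most $4r-2$ in $y$. So the cases $r=2,3$ give

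$$Q[\gamma]:=12a(\theta\gamma)^2+24(\theta a)\gamma\,\theta\gamma-\ell(\theta)(a\gamma^2)=R,\tag{10}$$

$$Q_2[\gamma]+Q_4[\gamma]=T.\tag{11}$$

Here $R$ and $T$ are polynomials of degrees at most 6 and 10. The expressions $Q_2$ and $Q_4$ are the parts of $\mathcal F_6[a+\gamma]$ of degrees 2 and 4 in $\gamma$.

### 3.b. The local exponents

Expanding (10) gives

$$Q[\gamma]=2a(\theta\gamma)^2-10a\gamma\,\theta^2\gamma+4(\theta a)\gamma\,\theta\gamma+c_1a\gamma\,\theta\gamma+c_2(y)\gamma^2,$$

with a constant $c_1$ and a polynomial $c_2$. If $\gamma\sim(y-y_0)^m$ at a point $y_0\ne0$, the leading term of $Q[\gamma]$ is therefore a nonzero multiple of

$$m(5-4m)(y-y_0)^{2m-2}\ \text{ if }a(y_0)\neq0,\qquad m(7-4m)(y-y_0)^{2m-1}\ \text{ if }a(y_0)=0.\tag{12}$$

At the origin we need the symmetric bilinear forms associated with $Q$ and $Q_2$. On the pair $(y^i,y^j)$, their coefficients of $y^{i+j}$ are fixed nonzero multiples of polynomials $B_4(i,j)$ and $B_6(i,j)$, and all other terms have higher order. With $\sigma=i+j$ and $\Pi=ij$,

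$$B_4=12\Pi-\ell(\sigma).$$

To find $B_6$, insert $p=1+\varepsilon y^i+\varepsilon'y^j$ in (7) or (8) and take the coefficient of $\varepsilon\varepsilon'$. After multiplication by 864 and 54 respectively, this gives

$$\begin{aligned}\kappa=0:\quad B_6={}&108\Pi(\Pi+2\sigma+4)+120(\sigma-1)(3\Pi+6\sigma+10)\\&-126(\sigma^2-1)(\Pi+4\sigma+10)+35(\sigma^2-1)(\sigma+3)(\sigma+5),\\
\kappa=1:\quad B_6={}&108\Pi(\Pi-\sigma+1)-18\Pi(\sigma-3)(7\sigma-24)\\&+(\sigma-1)(\sigma-3)(35\sigma^2-154\sigma+48).\end{aligned}$$

**Lemma 2.** *Suppose that $i\in\{1,3\}$ and $j\in\mathbb C$, or that $i=j\in\mathbb Q$. If $B_4(i,j)=B_6(i,j)=0$, then $\kappa=1$ and $(i,j)=(1,0)$. Moreover, $B_4(s,s)$ has no rational zero for $\kappa=0$, and only the zeros $\frac14$ and $2$ for $\kappa=1$.*

*Proof.* Substituting $\Pi=\ell(\sigma)/12$ turns $4B_6$ into

$$C_0=5\sigma^4+112\sigma^3-338\sigma^2-976\sigma-1923\qquad(\kappa=0),$$

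$$C_1=(\sigma-1)(5\sigma^3+107\sigma^2-708\sigma+960)\qquad(\kappa=1).$$

As a polynomial in $\sigma$, $-B_4$ is given by the following table.

| | $i=1$ | $i=3$ | $i=j$ |
|---|---|---|---|
| $\kappa=0$ | $5\sigma^2-16\sigma-9$ | $5\sigma^2-40\sigma+87$ | $2\sigma^2-4\sigma-21$ |
| $\kappa=1$ | $(\sigma-1)(5\sigma-16)$ | $5\sigma^2-45\sigma+112$ | $(2\sigma-1)(\sigma-4)$ |

The last column proves the second assertion.

The four unfactored entries are primitive and irreducible over $\mathbb Q$. By Gauss's lemma, a common root with $C_\kappa$ would force 9, 87 or 21 to divide 1923, or 112 to divide 960. None does.

At $\sigma=\frac{16}5,\frac12,4$, the cubic factor of $C_1$ takes the nonzero values $-\frac{1152}{25},\frac{5067}8,160$. Only $\kappa=1$, $i=\sigma=1$ remains. ∎

### 3.c. Solution of the two equations

Let $\hat\gamma$ be the Taylor series of $\gamma$ at 0. It satisfies (10) and (11) formally. In Steps 1–4 we suppose that $\hat\gamma=Ay^s+\cdots$ with $A\ne0$. Since $s$ is odd, $B_4(s,s)\neq0$, so $R$ vanishes to order exactly $2s$. Hence $s\in\{1,3\}$.

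**Step 1: $\hat\gamma$ is algebraic.** Put $\xi=y^{-s}\hat\gamma$ and $\eta=\theta\xi$. Divide (10) by $y^{2s}$ and solve for $\theta\eta$. The result lies in the ring $\mathcal A=\mathbb C[y,\xi,\eta,(a\xi)^{-1}]$, where $\xi$ and $\eta$ are now regarded as indeterminates. So $\theta$ defines a derivation $\Theta$ of $\mathcal A$. Equation (11), divided by $y^{2s}$, becomes $\Phi=0$ for some $\Phi\in\mathcal A$. The part $Q_4$ does not contribute to $\Phi$ at $y=0$.

Let $\mathfrak p$ be the kernel of the evaluation $\mathcal A\to\mathbb C[[y]]$. It is a $\Theta$-invariant prime ideal containing $\Phi$. Let $X$ be the subscheme of the $(\xi,\eta)$-plane defined by $\mathfrak p+(y)$. It contains the point $O=(A,0)$, at which the planar vector field $\Theta|_{y=0}$ vanishes.

Suppose that $\hat\gamma$ is transcendental over $\mathbb C(y)$. Then $\dim\mathcal A/\mathfrak p\ge2$, and Krull's principal ideal theorem gives $\dim_OX\ge1$. The tangent space of $X$ at $O$ is thus nonzero and invariant under the linearized field. It contains an eigenvector $(1,\nu)$, with eigenvalue $\nu$. Linearizing (10) and $\Phi=0$ along this vector gives

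$$B_4(s,s+\nu)=B_6(s,s+\nu)=0.$$

By Lemma 2, $\kappa=1$, $s=1$ and $\nu=-1$.

The other eigenvalue is $\frac65$, and by the same lemma its eigenvector is not tangent to $X$. So $X$ is a smooth curve at $O$. A formal one-dimensional vector field with nonzero linear part can be linearized. Hence $X$ has a formal coordinate $\tau$ with $\Theta\tau=-\tau$ and $\xi=A(1+\tau+e\tau^2+\cdots)$.

The coefficient of $\tau^2$ in each of the two equations gives $B(0,0)+2eB(1,-1)=0$, for $B=B_4$ and for $B=B_6$. These conditions read

$$-4-32e=0,\qquad 144+2880e=0,$$

and they are incompatible. So $\hat\gamma$ is algebraic.

**Step 2: $\hat\gamma^2$ is rational.** Let $\tilde\gamma$ be any conjugate of $\hat\gamma$ over $\mathbb C(y)$, written as a Puiseux series at 0. A derivation extends uniquely to an algebraic extension, so $\tilde\gamma$ satisfies (10) and (11) with the same $R$ and $T$. Its order $\tilde s$ is positive. Otherwise $R(0)=0$ would force $B_4(\tilde s,\tilde s)=0$, contrary to Lemma 2.

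Suppose that $\tilde\gamma\neq\pm\hat\gamma$, and let $i,j>0$ be the orders of $\tilde\gamma+\hat\gamma$ and $\tilde\gamma-\hat\gamma$. Either $i=j$, or one of them equals $s$.

Subtract the equations for $\hat\gamma$ from those for $\tilde\gamma$. The quadratic parts give the bilinear forms evaluated on $(\tilde\gamma+\hat\gamma,\tilde\gamma-\hat\gamma)$. The quartic part gives terms of bidegrees $(3,1)$ and $(1,3)$ in these two series, so its order exceeds $i+j$. Hence $B_4(i,j)=B_6(i,j)=0$, which contradicts Lemma 2.

All conjugates therefore equal $\pm\hat\gamma$, and $G=\hat\gamma^2$ is a rational function.

**Step 3: the possible functions $G$.** Equation (10) holds for every branch of $\sqrt G$, and $R$ has no finite poles. By (12) with $m<0$, $G$ has no finite poles. By (12) with $m=\frac12$, every simple zero of $G$ is a zero of $a$.

So $G=y^2h(y^2)$, where $h$ is a polynomial that vanishes to order 0 or 2 at the origin. Since $a$ is linear in $y^2$, $h$ has at most one simple zero.

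At infinity, $\sqrt G$ grows like $y^N$ with $N=1+\deg h$. We compare this growth with $\deg R\le6$.

- If $\beta=0$, then $2N\le6$ or $B_4(N,N)=0$. In both cases $N\le3$.
- If $\beta\neq0$, the coefficient of $y^{2N+2}$ in $Q$ is a nonzero multiple of $12N^2+48N-\ell(2N+2)$. This equals $-8N^2+16N+9$ for $\kappa=0$, which has no rational zero. It equals $-2(4N-1)(N-3)$ for $\kappa=1$. So $N\le2$, or else $N=3$ and $\kappa=1$.

There are thus three cases.

- If $\deg h=0$, we obtain class I.
- If $\deg h=1$, its zero is simple, so $h(y^2)$ is proportional to $a$. This is class II.
- If $\deg h=2$, its zero must be double, so $\hat\gamma=cy+dy^3$. This is class III.

For $\kappa=0$ the last case requires $\beta=0$. The coefficient of $y^{12}$ in $\mathcal F_6$, computed term by term from (7), is then

$$\Big(81+\frac{1210}9-\frac{7007}{12}+\frac{425425}{1152}\Big)\alpha d^4=\frac{105}{128}\,\alpha d^4\neq0.\tag{13}$$

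This contradicts Lemma 1, so class III occurs only for $\kappa=1$.

**Step 4: $\gamma$ equals the sum of its series.** Let $\gamma_0$ be $cy$, $cy\sqrt a$ or $cy+dy^3$, as found in Step 3. It is analytic on $|y|<\sqrt{E_*}$ and solves (10) there. Put $v=\gamma-\gamma_0$. Then $v$ solves the linear equation $Q(\gamma+\gamma_0,v)=0$, in which $\theta^2v$ has the coefficient $-5a(\gamma+\gamma_0)$.

Let $y_0$ be a point where $v$ vanishes to infinite order. There $\gamma+\gamma_0$ has the nonzero Taylor series of $2\gamma_0$. With $\delta=(y-y_0)\,d/dy$, the equation gives

$$|\delta^2v|\le K(|\delta v|+|v|)$$

near $y_0$. By Gronwall's inequality in the variable $\ln|y-y_0|$, the quantity $|v|+|\delta v|$ cannot decay faster than every power of $|y-y_0|$ unless it vanishes. So $v=0$ near $y_0$. The set of such points is open, closed and contains 0. Hence $\gamma=\gamma_0$.

**Step 5: the case $\hat\gamma=0$.** Now $R=0$. By (12), $\gamma$ has no zero of finite order at any $y_0\neq0$.

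Take a component of $\{y>0:\gamma\ne0\}$. On it, the substitution $|\gamma|=\chi^{5/4}$ turns (10) into a linear second-order equation for $\chi$. This equation has a regular singular point at 0 and is nonsingular for $0<y<\sqrt{E_*}$. At the left end of the component, $\chi$ decays faster than every power. No nonzero solution does so. Hence $\gamma=0$, and $p$ is in class I.

This proves that (a) implies (c).

### 3.d. The harmonic oscillator, the Morse potential and the other listed wells

We now show that (c) implies (b). By (4), it suffices to show that every $S_{2r}$ with $r\ge1$ is constant, and zero when $\kappa=1$. For classes I and II this is known [4, 8]. We include a residue argument that covers all three classes.

If $p$ is a polynomial, then $q$ and its $\zeta$-derivatives are divisible by $p$, while $d\zeta=k\,dy/p$. So the only finite singularities of $P_{2r}\,d\zeta$ are at $y=\pm\lambda$, and $S_{2r}$ is given by a residue at infinity.

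*Class III, $\kappa=1$.* By (3), $q$ is holomorphic at infinity. The form $d\zeta$ is holomorphic and nonzero there, so $\zeta$ is a local coordinate. Hence $P_{2r}\,d\zeta$ is holomorphic at infinity, and $S_{2r}=0$.

*Class I, $\beta\neq0$.* The form $d\zeta$ has a simple pole at infinity, with residue independent of $E$. The function $q$ is holomorphic there. Its value is independent of $E$, and is zero if $\kappa=1$. Its $\zeta$-derivatives vanish there. So $S_{2r}$ is constant, and zero if $\kappa=1$.

*Class II.* Put $z=\sqrt a$. Then $y'=z(z+cy)$ and $z'=\beta y(z+cy)$. Hence $P_{2r}\,d\zeta$ is $dy/z$ times a polynomial in $y$, $z$ and $1/k$. Replacing $z$ by $-z$ amounts to replacing $c$ by $-c$, which reflects the well and preserves $S_{2r}$. Averaging over the two signs removes all odd powers of $z$, so $S_{2r}$ is the average of two residues at infinity. There $p\sim(\beta\pm c\sqrt\beta)y^2$, and the class I argument applies when these coefficients are nonzero.

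The remaining parameter values in classes I and II follow by continuity.

It remains to treat $\kappa=0$ with $\mu=\frac12$. Equations (5) and (9) give $S_2=-\pi\beta/8$, so the relation of [1] forces $\beta=0$. Classes I and II then both reduce to $w'=\alpha+cw$. Up to a translation,

$$V=\alpha^2x^2\quad(c=0),\qquad V=\frac{\alpha^2}{c^2}\,(e^{cx}-1)^2\quad(c\ne0).$$

These are the harmonic and Morse potentials, whose known spectra satisfy (2) with $\mu=\frac12$. Theorem 1 is proved. ∎

The order $o(\hbar^6)$ cannot be relaxed in the Ma–Xu case. For $\kappa=0$ and $p=\alpha+dy^3$ with $d\neq0$, (6) and (9) show that $S_2$ and $S_4$ are constant. By (13), $S_6$ is not. So (2) holds for this well with error $O(\hbar^6)$, but not with error $o(\hbar^6)$.

### 3.e. The cubic kinks

We now prove Theorem 2. The operator $H_1$ is nonnegative and has the zero mode $\exp(-\hbar^{-1}\int w\,dx)$, which accounts for $n=0$. Let $0<E<\min(y_1^2,y_2^2)$, and put

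$$\rho_l=\frac{\sqrt{y_l^2-E}}{\hbar\,|p'(y_l)|},\qquad l=1,2,3.$$

Expand $1/p$ in partial fractions, and use $\sum_l y_l/p'(y_l)=0$ together with

$$\int_{-\lambda}^{\lambda}\frac{\sqrt{E-y^2}}{y_l-y}\,dy=\pi\Big(y_l-\operatorname{sgn}(y_l)\sqrt{y_l^2-E}\Big).$$

This gives

$$S_0(E)=\pi\hbar\,(\rho_3-\rho_1-\rho_2).\tag{14}$$

With $\phi$ as in Sect. 2, the vector $\Psi=(\psi,\phi)^{\mathsf T}$ satisfies

$$\hbar p\,\frac{d\Psi}{dy}=M\Psi,\qquad M=\begin{pmatrix}-y&\lambda\\-\lambda&y\end{pmatrix}.\tag{15}$$

This system has regular singular points at the $y_l$, with exponents $\pm\rho_l$. Since $M/p=O(y^{-2})$, infinity is an ordinary point. A solution lies in $L^2(dx)$ exactly when it has exponent $+\rho_1$ at $y_1$ and $+\rho_2$ at $y_2$.

*Every eigenvalue satisfies the relation.* If $E$ is an eigenvalue, the function

$$\Big(\frac{y-y_1}{y_3-y}\Big)^{-\rho_1}\Big(\frac{y_2-y}{y_3-y}\Big)^{-\rho_2}\Psi$$

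is holomorphic at $y_1$ and $y_2$. It therefore continues to a single-valued holomorphic function on the Riemann sphere minus $y_3$. At $y_3$ it has a pole of some order $n\ge0$, with $n=0$ if it is constant. The exponent of $\Psi$ at $y_3$ is then $-n-\rho_1-\rho_2$, which must equal $-\rho_3$. By (14), $S_0(E)=\pi\hbar n$.

*Every solution of the relation is an eigenvalue.* Suppose that $\rho_3-\rho_1-\rho_2=n\ge1$. We seek

$$\Psi=(y-y_1)^{\rho_1}(y_2-y)^{\rho_2}(y_3-y)^{-\rho_3}\,Y(y),$$

where $Y$ is a vector polynomial of degree at most $n$. Equation (15) becomes $LY=0$, with

$$LY=\hbar p\Big[\frac{dY}{dy}+\Big(\frac{\rho_1}{y-y_1}+\frac{\rho_2}{y-y_2}-\frac{\rho_3}{y-y_3}\Big)Y\Big]-MY.$$

The term of degree $n+2$ cancels, so $LY$ has degree at most $n+1$. At each $y_l$, the value of $LY$ lies in the range of the rank-one matrix $\pm\sqrt{y_l^2-E}-M(y_l)$, with a fixed sign. These three linear conditions are independent because $n+1\ge2$.

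So $L$ maps a space of dimension $2n+2$ into one of dimension $2(n+2)-3=2n+1$. Its kernel is nonzero and provides an eigenfunction. Since $S_0$ is strictly increasing, $n$ is the index of the level.

*The family is not shape invariant.* It lies outside classes I and II, which contain the conventional shape-invariant superpotentials. Suppose that the partner potential $U=w^2+\hbar w'$ equals $\tilde w^2-\hbar\tilde w'$ plus a constant, for some increasing $\tilde w$ of class III.

Both $U$ and $U'$ are polynomials in $w$, of degrees 3 and 5. These degrees are coprime, so $\mathbb C(U,U')=\mathbb C(w)$. In the same way $\mathbb C(U,U')=\mathbb C(\tilde w)$. Each of $w$ and $\tilde w$ has its only pole at the unique pole of $U$. Hence $\tilde w=A_1w+A_0$ with $A_1>0$. Comparing the cubic terms of $U$ gives $\hbar C(1+A_1)=0$, which is impossible. Theorem 2 is proved. ∎

As an example, take $w'=(1-w^2)(1-\varepsilon w)$ with $0<\varepsilon<1$. By (14), the relation reads

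$$\sqrt{1-\varepsilon^2E_n}-\sqrt{1-E_n}=(1-\varepsilon^2)\,n\hbar.$$

The exact levels are therefore

$$E_n=1-\Big(\sqrt{1+\varepsilon^2n^2\hbar^2}-n\hbar\Big)^2,\qquad 0\le n\hbar<(1-\varepsilon^2)^{-1/2}.$$

As $\varepsilon\to0$ they reduce to the familiar levels of $w=\tanh x$.

When the three roots are equally spaced, $w$ is an asymmetric step $w_0+w_1(1+e^{2x/x_1})^{-1/2}$. Ishkhanyan and Jakubský [17] solved the Dirac equation for this step in hypergeometric functions, so we do not claim solvability as new. To our knowledge, the exactness of the SWKB rule on class III, and the completeness of the three classes, are new.

## 4. Conclusion

The energy–potential relation of [1] does not hold for arbitrary potentials. Among smooth nondegenerate single wells it holds only for the harmonic oscillator and the Morse potential, the two smooth examples tested there. Allowing a level-independent correction enlarges the list exactly to Barclay's two classes. The supersymmetric relation admits one further class, defined by a cubic equation for the superpotential, and there are no others.

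The necessity statements concern a fixed $w$ as $\hbar\to0$, or equivalently at large coupling. They do not exclude coincidences at a single value of $\hbar$, or potentials tuned with $\hbar$. The exactness of the SWKB rule for the cubic kinks holds at every $\hbar$, and shows that shape invariance is not necessary for it.

## References

[1] F. Maiz and M. Nasr, *Strict Relationship: Potential - energy levels*, arXiv preprint (December 2008).

[2] H. Bremmer, Comm. Pure Appl. Math. **4** (1951) 105.

[3] Z.-Q. Ma and B.-W. Xu, Europhys. Lett. **69** (2005) 685; arXiv:physics/0502109.

[4] D. T. Barclay, Phys. Lett. A **185** (1994) 169.

[5] Y. Grandati and A. Bérard, *Ma–Xu quantization rule and exact WKB condition for translationally shape invariant potentials*, arXiv:1001.0495.

[6] A. Comtet, A. D. Bandrauk and D. K. Campbell, Phys. Lett. B **150** (1985) 159.

[7] R. Dutt, A. Khare and U. P. Sukhatme, Phys. Lett. B **181** (1986) 295.

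[8] D. T. Barclay and C. J. Maxwell, Phys. Lett. A **157** (1991) 357; see also the discussion in arXiv:hep-th/9311011.

[9] A. Gangopadhyaya, J. V. Mallow, C. Rasinariu and J. Bougie, Phys. Lett. A **384** (2020) 126722.

[10] A. Khare and Y. P. Varshni, Phys. Lett. A **142** (1989) 1.

[11] Y. Nasuda, *Interrelation among solvable potentials and extensions of SWKB quantization condition*, arXiv:2507.22381.

[12] Y. Colin de Verdière, *A semi-classical inverse problem II: reconstruction of the potential*, arXiv:0802.1643.

[13] J. L. Dunham, Phys. Rev. **41** (1932) 713.

[14] B. Helffer and D. Robert, Ann. Inst. H. Poincaré Phys. Théor. **41** (1984) 291.

[15] Y. Colin de Verdière, *Bohr–Sommerfeld rules to all orders*, Ann. Henri Poincaré **6** (2005) 925.

[16] R. Adhikari, R. Dutt, A. Khare and U. P. Sukhatme, Phys. Rev. A **38** (1988) 1679.

[17] A. Ishkhanyan and V. Jakubský, *Two-dimensional Dirac fermion in presence of an asymmetric vector potential*, arXiv:1801.05045.
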